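# Large-delay limit of the critical coupling for anticipated synchronization in noisy chaotic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masoller and Zanette found numerically that the critical coupling for anticipated synchronization of two Ikeda delay maps levels off as the intrinsic delay $n_1$ grows. They conjectured that it has a limit below unity. We prove this when the maps share a Gaussian phase noise, which may be arbitrarily weak if the gain is large enough. The limit lies strictly between 0 and 1 and is approached with error $O(n_1^{-1/2}\log^3 n_1)$, for every initial condition and every coupling delay. It is expressed through the free energy of a directed polymer with signed, dependent weights. At large gain we bound it by expressions that do not involve the noise. The noise-free conjecture remains open.

## 1. Introduction

A single variable with delayed feedback can produce chaos whose dimension grows in proportion to the delay [1,2]. Two such systems can nevertheless be synchronized by a scalar signal. Bünner and Just [3] gave a sufficient coupling strength that does not depend on the delay, by replacing the coefficients of the linearized equation with their extreme values. Voss [4] showed that the driven system can even follow the future of the driver.

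Masoller and Zanette [5] carried this anticipating regime over to maps with an intrinsic delay $n_1$ and a coupling delay $n_2$. They showed that stability does not depend on $n_2$, and computed the critical coupling $\eta_c$ of the Ikeda delay map numerically. They conjectured that $\eta_c$ tends to a limit below unity as $n_1\to\infty$, and suggested that the metric entropy indicates whether anticipation is possible.

Later work relates such thresholds to weak chaos, in which the maximal Lyapunov exponent is inversely proportional to the delay [6,7]. The stability condition at large delay was derived from fixed points and periodic orbits in [8] and for maps of constant slope in [9]. It was extended to chaotic trajectories by scaling arguments [7], and fluctuating coefficients were modelled by a prescribed noise in [10]. To our knowledge, the limit has not been shown to exist for a smooth chaotic map, where the dynamics itself generates multipliers of both signs. Even for systems of fixed dimension with a sine nonlinearity, rigorous estimates of Lyapunov exponents often rely on a small random perturbation [11,12].

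Here we prove the existence of the limit, with a rate, in the presence of such a perturbation. We use the space-time picture of delay systems [13], the analogy between tangent dynamics and directed polymers [14], and the martingale method for polymer free energies [15,16]. Two further estimates are needed: one excludes cancellations between signed paths, and the other shows that the nonlinear dynamics loses memory at a rate independent of the delay. Section 2 treats a generic periodic map. Section 3 applies the result to the Ikeda delay map, and Section 4 gives the conclusions.

## 2. Master-slave delay maps with phase noise

Let $f$ be a $2\pi$-periodic $C^2$ function, and let $0<|b|<1$ and $\sigma>0$. With independent standard normal variables $\xi_n$, the master and the slave are

$$x_{n+1}=bx_n+f(\theta_{n-n_1}),\qquad \theta_n=x_n+\sigma\xi_n, \tag{1}$$

$$y_{n+1}=by_n+(1-\eta)f(y_{n-n_1}+\sigma\xi_{n-n_2})+\eta f(\theta_{n-n_2}). \tag{2}$$

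For $\sigma=0$ these are the maps of [5]. The slave reads the noise and the master at the same past instant, so the scheme is causal. The state $y_n=x_{n+n_1-n_2}$ is an exact solution, and it anticipates the master if $n_1>n_2$.

Put $M=n_1+1$, $\gamma=1-\eta$ and $w_n=f'(\theta_n)$. An infinitesimal deviation $d_n$ of $y_{n-n_1+n_2}$ from $x_n$ obeys

$$d_n=bd_{n-1}+\gamma\,w_{n-M}\,d_{n-M}. \tag{3}$$

As in [5], $n_2$ has dropped out. Let $U_n$ be the matrix taking $(d_0,\dots,d_{M-1})$ to $(d_n,\dots,d_{n+M-1})$. Let $\lambda^+$ and $\lambda^-$ be the upper and lower limits of $n^{-1}\log\|U_n\|$, in the maximum norm. Synchronization is *stable* if $\lambda^+<0$ and *unstable* if $\lambda^->0$. For $\eta=0$, Eq. (3) is the tangent equation of the master.

Cutting time into rows of length $M$ and letting $M\to\infty$ suggests the lattice system

$$x(i,t+1)=\sum_{r\ge0}b^rf(\theta(i-r,t)),\qquad \theta(i,t)=x(i,t)+\sigma\xi(i,t), \tag{4}$$

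where $i\in\mathbb Z$, $t\ge0$, and the $\xi(i,t)$ are independent standard normal. Write $w(i,t)=f'(\theta(i,t))$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mathbb E_z$ denote expectation with initial row $x(\cdot,0)=z\in\mathbb T^{\mathbb Z}$. For a function $\Psi$ of a row, $\operatorname{osc}_i\Psi$ is its largest change when only coordinate $i$ varies. We make two assumptions.

**(A)** For some $s>0$, $\ \sup_{c\in\mathbb R}\int_0^{2\pi}|f'(u)-c|^{-s}du<\infty$.

**(B)** There are $C_B<\infty$ and $q<1$ such that, for all $z,z'$, all $\ell\ge 0$ and all $\Psi$ continuous in the product topology,

$$|\mathbb E_z\Psi(\theta(\cdot,\ell))-\mathbb E_{z'}\Psi(\theta(\cdot,\ell))|\le C_Bq^\ell\sum_i\operatorname{osc}_i\Psi .$$

Define the polymer partition function and its free energy by

$$H_L(j)=\sum_{0\le i_0\le\dots\le i_{L-1}\le j}\ \prod_{t=0}^{L-1}w(i_t,t),\qquad h_L(j)=\mathbb E_0\log|H_L(j)|,$$

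$$F_L=\max_{j\ge0}\,\{j\log|b|+h_L(j)\}.$$

**Theorem 1.** *Assume (A) and (B). Then $\Lambda=\lim_{L\to\infty}F_L/L$ exists and is finite. For each $\gamma_0\in(0,1]$ there is a constant $C$ such that, for all large $M$, each $\gamma\in[\gamma_0,1]$ and each initial condition, almost surely*

$$\big|M\lambda^\pm-\log(1-\eta)-\Lambda\big|\le CM^{-1/2}\log^3M. \tag{5}$$

*If $\Lambda>0$, put $\eta_\infty=1-e^{-\Lambda}$. There is a constant $C'$ such that, for all large $M$, synchronization is almost surely stable for each $\eta>\eta_\infty+C'M^{-1/2}\log^3M$ and almost surely unstable for each $\eta<\eta_\infty-C'M^{-1/2}\log^3M$.*

Below, $A=\max|f|$, $W=\max(1,\max|f'|)$ and $\beta=|b|^{1/2}$. Constants $C$ may change from line to line, but never depend on $M$, $L$ or the initial data.

We first record how fast disturbances travel. Suppose two arrays satisfy $x(i,t+1)=bx(i-1,t+1)+f(\theta(i,t))$, with $|x(i,t)|\le2A/(1-|b|)$ for $t\ge1$. Suppose that in the columns $i_-<i\le i_+$ they have the same phases in row 0 and the same noise in later rows. The difference $\Delta$ of their phases then satisfies

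$$|\Delta(i,t+1)|\le W\sum_{0\le r<i-i_-}|b|^r|\Delta(i-r,t)|+C|b|^{i-i_-}.$$

Induction on $t$ gives

$$|\Delta(i,t)|\le C^t\beta^{\,i-i_-},\qquad i_-<i\le i_+. \tag{6}$$

The first lemma controls cancellations. It averages over single-site variables, as in the fractional-moment method [17].

**Lemma 1.** *Assume (A). There is a constant $K>0$ with the following property, for both (1) and (4) and for all initial data. Let $S$ be a finite nonempty set of sites. Let $Q$ be a polynomial in finitely many weights which is affine in each $w_v$, $v\in S$. Let $\partial_SQ$ be the coefficient of $\prod_{v\in S}w_v$. Then*

$$\mathbb P\big(|Q|<e^{-K|S|-r}|\partial_SQ|\big)\le e^{-sr/2},\qquad r\ge0 .$$

*Proof.* In both systems $\theta_v=X_v(\theta)+\sigma\xi_v$, where $X_v$ depends only on earlier phases. Fix $u\in[0,2\pi)^S$, extended by zero. The field $\theta'=\theta+u$ obeys the same equation with the additional predictable drift

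$$g_v=u_v+X_v(\theta'-u)-X_v(\theta').$$

Changing one phase changes $X$ by at most a geometric sequence with terms $2A|b|^r$. Young's inequality therefore gives $\sum_vg_v^2\le(2\pi+2A/(1-|b|))^2|S|$.

By the Gaussian change-of-measure formula, the density of the law of $\theta$ with respect to that of $\theta'$ has second moment at most $e^{C|S|}$. The Cauchy–Schwarz inequality yields, for every event $E$,

$$\mathbb P(\theta\in E)^2\le e^{C|S|}\,\mathbb P(\theta+u\in E).$$

Now average over uniformly distributed $u$. Given $\theta$, the shifted phases in $S$ are independent and uniform modulo $2\pi$, and the other phases are unchanged. Applying (A) to one site at a time gives $\mathbb E_u|Q|^{-s}\le C^{|S|}|\partial_SQ|^{-s}$. By Markov's inequality, the square of the probability in the lemma is at most $C^{|S|}e^{-sK|S|-sr}$. Choose $K$ with $e^{sK}\ge C$. ∎

Apply Lemma 1 to the sites of one full path, and then to the single site $(j,L-1)$. This gives

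$$h_L(j)\ge-KL-2/s,\qquad h_L(j)\ge h_{L-1}(j)-K-2/s. \tag{7}$$

Counting paths gives $|b^jH_L(j)|\le W^L(1-|b|)^{-L-1}$. In particular, $|F_L|\le CL$.

**Lemma 2.** *Assume (A) and (B), and fix $J$. For $L\ge2$, $0\le j\le JL$, $p\ge2$ and every initial row,*

$$\big\|\log|H_L(j)|-h_L(j)\big\|_p\le Cp\sqrt L\,(\log^2L+p).$$

*Proof.* Write $X=\log|H_L(j)|$ and $\ell=\lceil C_1\log L\rceil$, with $C_1$ chosen below. For $0\le\tau<L$, group the terms of $H_L(j)$ by their path $\mathbf i$ in the rows $\tau\le t<\min(\tau+\ell,L)$:

$$H_L(j)=\sum_{\mathbf i}c_{\mathbf i}\prod_tw(i_t,t),\qquad Y_\tau=\log\max\Big(e^{-KL},\max_{\mathbf i}|c_{\mathbf i}|\Big).$$

There are at most $(j+1)^\ell$ such paths, so $X\le Y_\tau+\ell\log((j+1)W)$. Lemma 1, applied to each $\mathbf i$ and to one full path, gives

$$\mathbb P(X<Y_\tau-K\ell-r)\le\big((j+1)^\ell+1\big)e^{-sr/2}.$$

Hence

$$\|X-Y_\tau\|_p\le C(\log^2L+p). \tag{8}$$

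The variable $Y_\tau$ involves only the rows $t<\tau$ and $t\ge\tau+\ell$. Freeze the former, and let $\Psi$ be the expectation of $Y_\tau$ given the phases in row $\tau+\ell$. The function $\Psi$ is continuous and does not depend on the columns $i>j$. Since $|Y_\tau|\le CL$, all its oscillations are at most $CL$.

The lower cutoff makes $Y_\tau$ a Lipschitz function of the phases in columns $0,\dots,j$, with constant $C^L$. By (6), $\operatorname{osc}_i\Psi\le C^L\beta^{|i|}$ for $i<0$. Thus $\sum_i\operatorname{osc}_i\Psi\le CL^2$. Choose $C_1$ so that $C_Bq^{\ell-1}CL^2\le1$.

Let $\mathcal F_\tau$ be generated by the noise in the rows $t<\tau$. By (B), $\mathbb E[Y_\tau|\mathcal F_{\tau+1}]$ is within 1 of the $\mathcal F_\tau$-measurable variable $\mathbb E_0\Psi(\theta(\cdot,\ell-1))$. It is therefore within 2 of $\mathbb E[Y_\tau|\mathcal F_\tau]$. With (8), the martingale differences $D_\tau=\mathbb E[X|\mathcal F_{\tau+1}]-\mathbb E[X|\mathcal F_\tau]$ satisfy $\|D_\tau\|_p\le C(\log^2L+p)$.

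Burkholder's inequality [18], in the form $\|\sum D_\tau\|_p\le(p-1)(\sum\|D_\tau\|_p^2)^{1/2}$, now bounds $X-\mathbb E_zX$. Finally, $\mathbb E_zY_0$ varies with $z$ by at most 1, so (8) gives $|\mathbb E_zX-h_L(j)|\le C\log^2L$. ∎

*Proof of Theorem 1.* After a transient, $|x_n|\le2A/(1-|b|)$. The one-step matrices of (3) are almost surely invertible, so we may discard this transient. Let $\mathcal G_m$ be generated by the noise up to time $m$. It determines $x_{m+1},\dots,x_{m+M}$.

*Step 1: paths.* Let $G(m,n)$ be the response of (3) at time $n$ to a unit impulse at time $m$. It is a sum over paths from $m$ to $n$. A short step $l\to l+1$ has weight $b$, and a long step $l\to l+M$ has weight $\gamma w_l$.

The paths from $m$ with at most $L$ long steps and at least $j_0$ short steps have total absolute weight at most

$$\sum_{k\le L}W^k\sum_{j\ge j_0}\binom{k+j}{k}\beta^{2j}\le C_2^L\beta^{j_0}. \tag{9}$$

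Fix an integer $J$ with $C_2\beta^J\le\gamma_0e^{-K-1}$. The bound (9) also applies to $|b^{j_0}H_L(j_0)|$. By (7), the maximum defining $F_L$ is therefore attained at some $j\le JL$ when $L$ is large. From now on

$$cM/4\le L\le cM,$$

where $0<c\le1/(2J)$ is a small constant.

*Step 2: comparison with the lattice.* Let $m\ge M$ and $n=m+kM+j$, with $k\in\{L-1,L\}$ and $0\le j\le JL$. Identify the time $m+tM+i$ with the site $(i,t)$, for $JL-M<i\le JL$. The paths from $m$ to $n$ with $k$ long steps contribute $\gamma^kb^jH_k(j)$, evaluated with the weights of the delay map. All other paths have at least $M$ short steps.

Condition on $\mathcal G_{m+JL-M}$. Row 0 of $x$ in this strip is then known, and the noise in the strip is independent standard normal. Run the lattice (4) with the same row 0 and the same noise in the strip. Outside the strip, use zero initial data and fresh noise. The columns $i\ge0$ are at distance at least $M/2$ from the left edge. By (6) and (9),

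$$|G(m,n)-\gamma^kb^jH_k(j)|\le C^L\beta^{M/2},$$

where $H_k(j)$ now belongs to the lattice. Choose $c$ so small that the right side is at most $\omega=(\gamma_0|b|^Je^{-K})^L$.

The functions $\log\max(|\cdot|,\omega)$ of these two quantities differ by at most $\log2$. In each quantity, the coefficient of a single path with $k$ long steps is $\gamma^kb^j$. By Lemma 1, each has modulus below $\omega e^{-r}$ with probability at most $e^{-sr/2}$. Removing the cutoffs thus costs at most $Cp$ in $L^p$.

Take $p=\log M$ and apply Lemma 2. Conditionally on $\mathcal G_{m-M}$, and uniformly in the past,

$$\big\|\log|G(m,n)|-k\log\gamma-j\log|b|-h_k(j)\big\|_p\le R,\qquad R=C\sqrt L\log^3M. \tag{10}$$

*Step 3: upper bound.* Consider the evolution matrix from time $\nu LM$ to time $(\nu+1)LM$, where $\nu\ge1$. Any initial block of $M$ values can be produced by $M$ impulses, each of size at most twice its norm. The matrix therefore has norm at most $2M\max|G(m,n)|$, where $m$ ranges over the initial block and $n$ over the final one. Each of these $M^2$ pairs has $n-m=kM+j$ with $k\in\{L-1,L\}$ and $0\le j<M$. Put

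$$V_\nu=\max_{m,n}\big(\log|G(m,n)|-L\log\gamma-F_L\big)^+ .$$

Pairs with $j>JL$ contribute at most $2/s$, by (7) and (9). For the others use (7) and (10). Since $M^{2/p}=e^2$, we get $\|V_\nu\|_p\le CR$ conditionally on $\mathcal G_{\nu LM-M}$.

The variable $V_\nu$ is measurable with respect to $\mathcal G_{(\nu+2)LM-M}$. Apply the strong law for martingale differences with bounded variances, separately to even and odd $\nu$. Submultiplicativity of the norm gives, almost surely,

$$LM\lambda^+\le L\log\gamma+F_L+CR. \tag{11}$$

*Step 4: lower bound.* Let $j\le JL$ attain $F_L$. Put $T=(L+1)M+j$, $m_\nu=M+\nu T$ and $l_\nu=m_{\nu+1}-M$. A path uses each weight at most once, and the coefficient of $w_{l_0}\cdots w_{l_{N-1}}$ in $G(m_0,m_N)$ is

$$\gamma^N\prod_{\nu<N}G(m_\nu,l_\nu).$$

Apply Lemma 1 with $r=N$, and then the Borel–Cantelli lemma. Almost surely, for all large $N$,

$$\log|G(m_0,m_N)|\ge\sum_{\nu<N}\log|G(m_\nu,l_\nu)|-CN .$$

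The $\nu$th term is measurable with respect to $\mathcal G_{m_{\nu+1}-M}$ and satisfies (10) given $\mathcal G_{m_\nu-M}$. The martingale strong law bounds the lower limit of the averages of these terms by $L\log\gamma+F_L-R$ from below.

Also $|G(m_0,m_N)|\le\|U_{NT+1}\|\,\|U_1^{-1}\|$. Boundedness of the one-step matrices extends the estimate to intermediate times. Hence

$$T\lambda^-\ge L\log\gamma+F_L-CR. \tag{12}$$

*Step 5: the limit.* Since $T=LM(1+O(1/L))$ and $|F_L|\le CL$, Eqs. (11) and (12) give

$$|M\lambda^\pm-\log\gamma-F_L/L|\le CM^{-1/2}\log^3M \tag{13}$$

for every integer $L\in[cM/4,cM]$.

Two consecutive large powers of 2 lie in a common interval of this form. So $F_{2^k}/2^k$ has increments $O(2^{-k/2}k^3)$, and it converges to some $\Lambda$ with an error of the same order. Each such interval contains a power of 2. Thus (13) gives both (5) and $F_L/L\to\Lambda$.

For the last assertion take $\gamma_0=(1-|b|)/(2W)$. If $\gamma\le\gamma_0$, then $|b|+\gamma W<1$ and (3) is stable. Path counting gives $e^{-\Lambda}\ge(1-|b|)/W=2\gamma_0$, and (5) covers all remaining $\gamma$. ∎

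Setting $\eta=0$ in (5) shows that $\Lambda$ is the limit of $M$ times the maximal exponent of the master. Under (A) and (B), the theorem thus proves both the weak-chaos scaling and the stability criterion proposed in [7,9].

## 3. Application to the Ikeda delay map

We now take $f(x)=a\sin x$ with $a\ge3$. Let $\rho$ be the least positive integer such that $a|b|^\rho<\pi(1-|b|)$, and put $\kappa^2=\sum_{k\ge1}e^{-k^2\sigma^2}$.

**Theorem 2.** *Let $0<|b|<1$, and suppose that either*

*(i) $0<\sigma\le1$ and $\sigma\sqrt a\ge44\rho$, or*

*(ii) $a\kappa<1-|b|$.*

*Then (A) and (B) hold and $\Lambda>0$. Consequently, any critical coupling separating the unstable and stable ranges satisfies*

$$\eta_c(n_1)=\eta_\infty+O\big(n_1^{-1/2}\log^3n_1\big),\qquad 0<\eta_\infty\le1-\frac{1-|b|}{a}.$$

Since $\rho=O(\log a)$, condition (i) holds for every $b$ and every noise amplitude $\sigma\in(0,1]$ once $a$ is large. Condition (ii) concerns strong noise. It covers the values $a=3$, $b=0.9$ used in [5] when $\sigma\ge2.7$.

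*Proof.* Let $\chi(v)=(1-v^2)^{-1/2}$ on $(-1,1)$, and $\chi=0$ elsewhere. Assumption (A) holds with $s=1/4$, by the substitution $v=\cos u$ and Hölder's inequality, since $\chi\in L^{3/2}$.

Let $\mathcal P$ be the transition operator of the rows $x(\cdot,t)$ modulo $2\pi$. It preserves continuity. With $\Phi(z)=\mathbb E\Psi(z+\sigma\xi)$ we have $\mathbb E_z\Psi(\theta(\cdot,\ell))=\mathcal P^\ell\Phi(z)$. The total oscillation of a continuous function is at most the sum of its single-site oscillations.

*Case (i): a smoothing estimate.* We claim that, for every real $z$ and $|h|\le2\pi$, the laws of $u=a\sin(z+\sigma\xi)$ and $u+h$ are within total variation distance

$$\varepsilon=\frac{11}{\sigma\sqrt a}\le\frac1{4\rho}. \tag{14}$$

The density $\phi$ of $z+\sigma\xi$ on the circle has variation at most $0.8/\sigma$, and hence maximum at most $0.56/\sigma$. The density of $u/a$ is $g\chi$, where $g(v)=\phi(\arcsin v)+\phi(\pi-\arcsin v)$. Extend $g$ by constants outside $[-1,1]$. Then $\sup g\le1.12/\sigma$, and $g$ has variation at most $0.8/\sigma$.

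For $0<\tau\le1$, the integral of $\chi$ over an interval of length $\tau$ is at most $I=\arccos(1-\tau)\le\frac\pi2\sqrt\tau$. Splitting $\chi$ into its two monotone halves gives $\|\chi-\chi(\cdot+\tau)\|_1\le4I$. Therefore

$$\tfrac12\|g\chi-(g\chi)(\cdot+\tau)\|_1\le\tfrac12(4\cdot1.12+0.8)\,I/\sigma .$$

Taking $\tau=|h|/a\le2\pi/a$ proves the claim. Averaging over $h\in[0,2\pi)$ shows that $u$ modulo $2\pi$ is within $\varepsilon$ of the uniform law.

*Case (i): coupling.* Let $z$ and $\tilde z$ differ only at site 0. The next rows satisfy $X_j=bX_{j-1}+u_j$ and $\tilde X_j=b\tilde X_{j-1}+\tilde u_j$. Each row has independent inputs, and $u_j$ and $\tilde u_j$ have the same law for $j\ne0$. The difference $D_j=\tilde X_j-X_j$ always satisfies $|D_j|\le2a/(1-|b|)$. We couple the inputs from left to right, aiming to keep $D_j$ in $2\pi\mathbb Z$.

- For $j<0$, take $\tilde u_j=u_j$.
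- For $j=0$, make $\tilde u_0\equiv u_0 \pmod{2\pi}$. This fails with probability at most $2\varepsilon$.
- For $j\ge1$, round $bD_{j-1}$ toward zero to a multiple $D^*$ of $2\pi$, and put $h=D^*-bD_{j-1}$. Make $\tilde u_j=u_j+h$ by a maximal coupling. By (14), this fails with conditional probability at most $\varepsilon$, and it never fails if $h=0$.

At each step the conditional marginals are the required ones, so both rows have the correct law. A success at $j$ gives $\tilde X_j\equiv X_j\pmod{2\pi}$. For $j\ge1$ it also gives $|D_j|\le|b||D_{j-1}|$. After $\rho$ consecutive successes at positive sites, $D_j$ is a multiple of $2\pi$ of modulus less than $2\pi$. It is therefore zero, and it stays zero.

A failure at $j>\rho$ thus requires a failure at one of the preceding $\rho$ sites. The failure probabilities are bounded by

$$\alpha_0=2\varepsilon,\qquad\alpha_1=\dots=\alpha_\rho=\varepsilon,\qquad\alpha_j=\varepsilon(\alpha_{j-1}+\dots+\alpha_{j-\rho})\quad(j>\rho).$$

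These numbers do not depend on $z$ or $\tilde z$, and

$$\sum_{j\ge0}\alpha_j\le2\varepsilon+\frac{\rho\varepsilon}{1-\rho\varepsilon}\le\frac56 .$$

By translation invariance, $\operatorname{osc}_i\mathcal P\Phi\le\sum_{j\ge0}\alpha_j\operatorname{osc}_{i+j}\Phi$. Summing over $i$ gives a contraction of Dobrushin's type [19]. Since $\operatorname{osc}_i\Phi\le\operatorname{osc}_i\Psi$, assumption (B) holds with $q=5/6$.

*Case (ii).* Let $\operatorname{Lip}_i$ denote the Lipschitz constant in coordinate $i$. For a 1-Lipschitz function $g$ we have $\int_0^{2\pi}g'(a\sin u)\cos u\,du=0$. By the Cauchy–Schwarz inequality and Parseval's identity,

$$\Big|\frac d{dz}\mathbb E\,g(a\sin(z+\sigma\xi))\Big|\le a\|\cos\|_2\,\Big\|\phi-\frac1{2\pi}\Big\|_2=a\kappa .$$

Hence $\operatorname{Lip}_i\mathcal P\Phi\le a\kappa\sum_{j\ge0}|b|^j\operatorname{Lip}_{i+j}\Phi$. Gaussian smoothing gives $\operatorname{Lip}_i\Phi\le\sigma^{-1}\operatorname{osc}_i\Psi$. So (B) holds with $q=a\kappa/(1-|b|)$.

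*Positivity.* We have $F_L\ge h_L(0)=\sum_{t<L}\mathbb E_0\log|a\cos\theta(0,t)|$. The Fourier series

$$\log|\cos\theta|=-\log2+\sum_{k\ge1}\frac{(-1)^{k+1}}k\cos2k\theta \tag{15}$$

then yields

$$\Lambda\ge\log(a/2)-\sum_{k\ge1}k^{-1}e^{-2k^2\sigma^2}.$$

In case (i) the sum is at most $2+\log(1/\sigma)$, while $a\sigma\ge44^2$. In case (ii) it is at most $\kappa^2<1/9<\log(3/2)$. In both cases $\Lambda>0$, and Theorem 1 applies. ∎

At large gain, the limit can be located by bounds that do not involve the noise amplitude.

**Proposition 3.** *For fixed $0<|b|<1$ and $\sigma\in(0,1]$, as $a\to\infty$,*

$$\sqrt{2(1-b^2)}-o(1)\le a(1-\eta_\infty)\le2+o(1).$$

*Proof.* Let $\varphi=z+\sigma\xi$. The substitution $v=\sin\varphi$ and the Riemann–Lebesgue lemma give

$$\mathbb E\big[\cos^n\!\varphi\;e^{\mathrm ika\sin\varphi}\big]\to0,\qquad n=0,1,2. \tag{16}$$

The convergence is uniform in integers $k\ne0$ and, by compactness, in $z$.

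For $t\ge1$, the variable $x(0,t)$ equals $a\sin\theta(0,t-1)$ plus terms independent of $\xi(0,t-1)$. By (15) and (16), $\mathbb E\log|\cos\theta(0,t)|=-\log2+o(1)$ uniformly in $t\ge1$. Thus $\Lambda\ge\log(a/2)-o(1)$, which is the right-hand inequality.

For the left-hand one, put $v_t(j)=a^{-t}b^jH_t(j)$ for $j\ge0$, with $H_0=1$, and $v_t(j)=0$ for $j<0$. Let $\mu_t=\mathbb E_0\|v_t\|_2^2$. Since $v_{t+1}(j)=\sum_{r\ge0}b^r\cos\theta(j-r,t)\,v_t(j-r)$,

$$\mu_{t+1}=\sum_{i,j}\frac{b^{|i-j|}}{1-b^2}\,\mathbb E_0\big[\cos\theta(i,t)\cos\theta(j,t)\,v_t(i)v_t(j)\big].$$

Fix $t\ge1$ and $i\le j$. Condition on all the noise except $\xi(j,t-1)$, and put $\varphi=\theta(j,t-1)$. Then $\cos\theta(i,t)\cos\theta(j,t)-\frac12\delta_{ij}$ is a bounded linear combination of the functions $e^{\mathrm ika\sin\varphi}$ with $k=\pm1,\pm2$. The product $v_t(i)v_t(j)$ is a polynomial of degree at most two in $\cos\varphi$. Its coefficients are bounded by $B_iB_j$, where $B_j=\sum_{r\ge0}|b|^r|v_{t-1}(j-r)|$.

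By (16) and Young's inequality, uniformly in $t$,

$$\mu_{t+1}\le\frac{\mu_t}{2(1-b^2)}+o(1)\,\mu_{t-1}.$$

Jensen's inequality gives $F_L\le L\log a+\frac12\log\mu_L$. Therefore $\Lambda\le\log a-\frac12\log(2(1-b^2))+o(1)$. ∎

For comparison, the extreme-value argument of [3], applied to (3), guarantees stability when $a(1-\eta)<1-|b|$. For $b=0.9$, Proposition 3 raises this constant from $0.1$ to $\sqrt{0.38}>0.6$ at large gain and delay.

The proposition also makes the entropy suggestion of [5] quantitative. In a stationary ergodic regime of the master, let $\mathcal H$ be the sum of its positive Lyapunov exponents, the usual estimate of the metric entropy. The one-step Jacobian has determinant $\pm w_n$, so $\mathcal H\ge\mathbb E\log|w_n|$. By (15) and (16), this mean is $\log(a/2)+o(1)$. On the other hand, $\mathcal H$ is at most $M$ times the maximal exponent, and this product tends to $\Lambda$. Letting first $n_1$ and then $a$ tend to infinity, we obtain

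$$-o(1)\le\log\frac1{1-\eta_\infty}-\mathcal H\le\frac12\log\frac2{1-b^2}+o(1).$$

Thus $e^{-\mathcal H}$ predicts $1-\eta_\infty$ to within a factor that depends only on $b$.

## 4. Conclusion

For the Ikeda delay map with common phase noise, under either condition of Theorem 2, the critical coupling converges as the delay grows. Its limit $1-e^{-\Lambda}$ lies strictly between 0 and 1. Any alternation between stable and unstable couplings is confined to a window of width $O(n_1^{-1/2}\log^3n_1)$ around this limit. We do not claim that the rate is optimal.

The conjecture of [5] was stated without noise, and that case is not settled here. Noise cannot simply be removed from Theorem 2. For $\sigma=0$ and the arbitrarily large gains $a=(1-b)(\pi/2+2\pi k)$, the point $x^*=\pi/2+2\pi k$ is fixed and $f'(x^*)=0$. It attracts an open set of initial conditions for every delay, and on that set synchronization is stable for every $\eta$. A noise-free theorem must therefore single out the chaotic attractors.

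The constants in condition (i) are also large. For $b=0.9$ and $\sigma=1$ they require $a$ of order $10^8$. By Theorem 1, extending the result to weak noise at moderate gain requires only the verification of (B) and of $\Lambda>0$. Neither condition involves the delays or the coupling.

## References

[1] J. D. Farmer, Physica D 4 (1982) 366.

[2] K. Ikeda, K. Matsumoto, Physica D 29 (1987) 223.

[3] M. J. Bünner, W. Just, Phys. Rev. E 58 (1998) R4072.

[4] H. U. Voss, Phys. Rev. E 61 (2000) 5115.

[5] C. Masoller, D. H. Zanette, Anticipated synchronization in coupled chaotic maps with delays, Physica A 300 (2001) 359.

[6] S. Lepri, G. Giacomelli, A. Politi, F. T. Arecchi, Physica D 70 (1994) 235.

[7] S. Heiligenthal, T. Dahms, S. Yanchuk, T. Jüngling, V. Flunkert, I. Kanter, E. Schöll, W. Kinzel, Phys. Rev. Lett. 107 (2011) 234102.

[8] V. Flunkert, S. Yanchuk, T. Dahms, E. Schöll, Phys. Rev. Lett. 105 (2010) 254101.

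[9] A. Englert, S. Heiligenthal, W. Kinzel, I. Kanter, arXiv:1101.3956.

[10] T. Jüngling, W. Kinzel, arXiv:1210.3528.

[11] Z. Lian, M. Stenlund, arXiv:1012.4303.

[12] A. Blumenthal, J. Xue, L.-S. Young, Ann. of Math. 185 (2017) 285.

[13] F. T. Arecchi, G. Giacomelli, A. Lapucci, R. Meucci, Phys. Rev. A 45 (1992) R4225.

[14] F. Cecconi, A. Politi, arXiv:cond-mat/9809177.

[15] Q. Liu, F. Watbled, arXiv:0812.1719.

[16] K. S. Alexander, N. Zygouras, arXiv:1204.1819.

[17] M. Aizenman, S. Molchanov, Commun. Math. Phys. 157 (1993) 245.

[18] D. L. Burkholder, Astérisque 157–158 (1988) 75.

[19] R. L. Dobrushin, Probl. Inf. Transm. 7 (1971) 149.
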